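\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BPhi}{\mathbf{\Phi}}
\newcommand{\ls}{\lambda_*}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf Light gravitinos in cosmology with\\ orthogonal nilpotent superfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Supergravity with orthogonal nilpotent superfields describes inflation with only a graviton, a massive gravitino and a real inflaton. Such models are usually found to fail when the vacuum gravitino mass $m_0$ lies below the Hubble rate $H_e$ at the end of inflation: either the gravitino sound speed vanishes, or the inflaton decays too rapidly into gravitinos. We show that the true threshold is the Hubble rate $H_1$ at which the inflaton first reaches its minimum. For every single-well potential and every $m_0>H_1$, we give an explicit superpotential that obeys the causality condition and has neither problem. For $m_0\le H_1$ and a heavy inflaton, no superpotential avoids both. When the gravitino mass exceeds the Hubble rate and the inflaton mass scale by a large factor, we prove for analytic potentials that the total number of gravitinos created by the background, from inflation through reheating, is exponentially small in that factor. We construct $\alpha$-attractors that achieve this with arbitrarily small $m_0$. The condition $m_0>H_1$ costs a field excursion of at least $\sqrt{2/3}\,M_{\rm Pl}\ln(H_e/m_0)$ after inflation, and our models approach this coefficient.
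\end{abstract}

\tableofcontents

\section{Introduction}

A theory of inflation must also describe how inflation ends. In supergravity this is a demanding requirement, since the time dependence of the background both breaks supersymmetry and creates gravitinos \cite{KKLV,GTR}. The most economical setting for the question uses two chiral superfields with the constraints \cite{KS,KRT}
\be
\BS^2=0,\qquad \BS\BB=0,\qquad \BB\equiv\frac{1}{2i}\big(\BPhi-\overline{\BPhi}\big).
\label{constraints}
\ee
Ferrara, Kallosh and Thaler \cite{FKT} extended these constraints to local supersymmetry (see also \cite{CKL,DF}). They obtained an inflatino-less action for a graviton, a massive gravitino and one real inflaton $\vp$, with an arbitrary potential. They left open when this action can describe reheating.

In this paper, we construct models of this kind that stay under control through reheating while the gravitino is arbitrarily light in the vacuum. We also find the condition on the potential that makes this possible.

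The work that followed \cite{FKT} was largely discouraging. Hasegawa et al.\ \cite{Has} identified two problems. If the gravitino mass is nearly independent of $\vp$, the sound speed $c_s$ of the helicity-1/2 mode passes through zero, and modes of arbitrarily high momentum are excited. If the mass depends strongly on $\vp$, the inflaton decays into gravitinos at a very large rate. The first effect was studied further in \cite{KLM,Dudas} and is now called catastrophic production. Terada \cite{Terada} obtained $c_s=1$ with the same spectrum from a cubic constraint, but the fast decay remains whenever it is kinematically open. Bonnefoy, Casagrande and Dudas \cite{BCD} derived a causality condition, and proposed alternative constraints which satisfy it automatically but still allow $c_s=0$. More recently, a time-dependent mass with $c_s=1$ was found to give a spectrum that still rises with momentum \cite{KLMW}. Mixing with the inflatino was shown to remove the catastrophe in general, but this protection is lost once the orthogonality constraint is imposed \cite{KLMVW}. The established safe regime is a heavy gravitino, with $m_{3/2}\gtrsim0.4H_e$ for constant mass and quadratic inflation \cite{KLM,KLMW}.

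We find that $H_e$ should be replaced by the Hubble rate $H_1$ at the first arrival of the inflaton at its minimum $\vp=0$. Let $m_0$ be the gravitino mass there, and set $M_{\rm Pl}=1$. For any $m_0>H_1$, both problems are removed by the mass function
\be
\frac{1}{g(\vp)}=\frac1M+\Big(\frac1{m_0}-\frac1M\Big)\frac{1}{\cosh\ls\vp},\qquad \ls\equiv\sqrt{\tfrac32},\qquad M>m_0,
\label{g}
\ee
whose form does not depend on the potential. For $m_0\le H_1$, we derive an inequality that ties a small sound speed to the decay rate for every superpotential.

A nonzero sound speed does not by itself guarantee small production \cite{KLMW}, so we also bound the production directly. If $g$ exceeds the Hubble rate and the inflaton mass scale by a large factor $Z$, the comoving number density of gravitinos obeys
\be
a^3n_{3/2}\le C\,e^{-qZ}\Big(\int(aH)^{3/2}\,d\ln a\Big)^2,
\label{introbound}
\ee
with positive constants $C$ and $q$. This counts all helicities and all momenta, with no cutoff, and it covers the inflaton oscillations and perturbative reheating. The integral is typically of order $(a_eH_e)^{3/2}$. To our knowledge, these are the first inflatino-less models with $m_0\ll H_e$ for which the production is shown to be both finite and small.

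Several ingredients have precedents. A gravitino mass that falls during a long roll after inflation was proposed in \cite{CKLQ} to protect moduli stabilization. That a mass proportional to $H$ lifts the zero of $c_s$ was noted in \cite{Tung}. The exponentials in (\ref{g}) appear in $\alpha$-scale supergravity \cite{RS}, and a light inflaton was used to close the decay channel in \cite{NT}. Exponential suppression for heavy spin-1/2 fields was estimated by saddle points in \cite{CEYZ}. Our proof uses Berry's adiabatic iteration \cite{Berry} together with Cauchy estimates, in the spirit of \cite{JP,Nenciu}.

Section \ref{sec:model} collects the action and the gravitino equations. We establish the threshold in section \ref{sec:threshold} and the bound (\ref{introbound}) in section \ref{sec:production}. Section \ref{sec:example} gives explicit models, and section \ref{sec:discussion} discusses the limits of the results. Two estimates used in section \ref{sec:production} are proved in the appendices.

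\section{Inflatino-less models}
\label{sec:model}

\subsection{Action and background}

The general two-derivative model with the constraints (\ref{constraints}) is\footnote{In \cite{FKT} the term $\BB^2$ is multiplied by a positive function $h(\BA)$, with $\BA=(\BPhi+\overline{\BPhi})/2$. Since $\BB^3=0$, a redefinition $\BPhi\to F(\BPhi)$ with $F$ real on the real axis sends $\BB\to F'(\BA)\BB$. This preserves the constraints and can be used to set $h=1$.}
\be
K=\BS\overline{\BS}+\BB^2,\qquad W=f(\BPhi)\,\BS+g(\BPhi).
\ee
In unitary gauge it describes a canonical inflaton and a Rarita-Schwinger field, with \cite{FKT}
\be
V=|f|^2-3|g|^2,\qquad m_{3/2}=|g(\vp)|.
\ee
We regard $V$ and $g$ as the independent functions and take $f=\sqrt{V+3|g|^2}$. Because $\BB$ is nilpotent, holomorphy is needed only near the real axis.

Reheating is included through a decay rate $\Gamma\ge0$ into radiation that has no direct coupling to the gravitino:
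\be
\ddot\vp+(3H+\Gamma)\dot\vp+V'=0,\qquad \dot\rho_r+4H\rho_r=\Gamma\dot\vp^2,\qquad 3H^2=\tfrac12\dot\vp^2+V+\rho_r.
\label{bg}
\ee
The model of \cite{FKT} is the case $\Gamma=\rho_r=0$. For $V\ge0$ these equations give
\be
\dot H=-\tfrac12\dot\vp^2-\tfrac23\rho_r,\qquad 0\le-\dot H\le3H^2,\qquad |\dot\vp|\le2\ls H.
\label{basic}
\ee

We consider single-well potentials,
\be
V(0)=0,\qquad V''(0)=m_\vp^2>0,\qquad \vp V'(\vp)>0\quad\text{for }\vp\ne0,
\ee
neglecting the present dark energy. The inflaton rolls inward with $\dot\vp\neq0$ until it first reaches the origin at time $t_1$. It then oscillates, and $H\to0$. We define
\be
H_1\equiv H(t_1),\qquad m_0\equiv|g(0)|.
\ee

\subsection{Gravitino dynamics}

In terms of the total energy density $\rho$ and pressure $p$, the helicity-1/2 sound speed is \cite{Has,KLM,BCD}
\be
c_s^2=\frac{(p-3|g|^2)^2+4|\dot g|^2}{(\rho+3|g|^2)^2}
=1-\frac{(\rho+p)(\rho-p+6|g|^2)-4|g'|^2\dot\vp^2}{(\rho+3|g|^2)^2}.
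\label{cs}
\ee
Since $\rho+p\ge\dot\vp^2$ and $\rho-p\ge2V$, we have $c_s\le1$ on every homogeneous solution if
\be
2|g'|^2\le|f|^2.
\label{causal}
\ee
This is the causality condition of \cite{BCD}.

For real $g$, the canonically normalized modes of comoving momentum $k$ obey (see eqs.~(2.3) and (2.4) of \cite{KLMW})
\be
i\dot\chi=\begin{pmatrix}g&\hat c\,k/a\\ \hat c^{\,*}k/a&-g\end{pmatrix}\chi,\qquad
\hat c=\begin{cases}1,&\text{helicity }3/2,\\[1mm] \dfrac{g^2+H^2+\frac23(\dot H+i\dot g)}{(g-iH)^2},&\text{helicity }1/2.\end{cases}
\ee
In the second case $|\hat c|=c_s$. As long as $\hat c\neq0$, a diagonal phase rotation brings both equations to the form
\be
i\dot\chi=(Q\sigma_3+P\sigma_1)\chi,\qquad P=|\hat c|\,\frac ka,\qquad Q=g+\frac12\frac{d}{dt}\arg\hat c.
\label{twolevel}
\ee
The Bogoliubov coefficient $\beta_k$ is the amplitude to pass from one instantaneous eigenstate in the far past to the other in the far future. The comoving number density is
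\be
a^3n_{3/2}=\frac1{\pi^2}\int_0^\infty dk\,k^2\Big(|\beta_k^{(3/2)}|^2+|\beta_k^{(1/2)}|^2\Big).
\ee

\section{A threshold for the gravitino mass}
\label{sec:threshold}

\subsection{Below the threshold}
\label{sec:below}

In this subsection $\Gamma=\rho_r=0$, and $g$ is an arbitrary complex function with $m_0>0$. Its slope in the vacuum is measured by
\be
s\equiv\frac{2|g'(0)|^2}{3m_0^2}.
\ee
For $m_\vp\gg m_0$, this number fixes the decay rate into a pair of gravitinos (eq.~(20) of \cite{Has}):
\be
\Gamma_{3/2}\simeq s\,\frac{m_\vp^5}{96\pi m_0^2}.
\label{rate}
\ee
Let $\vp_0$ be the largest value of $|\vp|$ with $V(\vp)\le3m_0^2$. We claim that for every $g$,
\be
m_0\le H_1\qquad\Rightarrow\qquad c_{\min}^2\equiv\inf_t c_s^2\le s+\tanh^2(\ls\vp_0).
\label{nogo}
\ee

Whenever the inflaton passes through the origin, $p=\rho=3H^2$, and (\ref{cs}) becomes
\be
c_s^2=\tanh^2x+\frac{s}{\cosh^2x},\qquad x\equiv\ln\frac{H}{m_0}.
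\label{passage}
\ee
It is therefore enough to find a passage with $|x|\le\ls\vp_0$. Since $H$ decreases from $H_1$ to zero, there is a time $t_*\ge t_1$ with $H=m_0$. At that time $V\le3m_0^2$, so $|\vp(t_*)|\le\vp_0$.

At a turning point the acceleration is always directed inward. If the field is moving inward or is at rest at $t_*$, it therefore moves monotonically until the next passage. If it is moving outward, it has moved monotonically since the previous passage. In either case, $t_*$ is joined to a passage by a path of length at most $\vp_0$. Along this path, (\ref{basic}) gives
\be
\Big|\frac{d\ln H}{d\vp}\Big|=\frac{|\dot\vp|}{2H}\le\ls,
\label{lip}
\ee
which proves (\ref{nogo}).

When $m_0\ll m_\vp$ and the potential is quadratic out to $\vp_0$, we have $\ls\vp_0\simeq3m_0/m_\vp$. Combining (\ref{rate}) with (\ref{nogo}),
\be
\Gamma_{3/2}\gtrsim\Big(c_{\min}^2-\frac{9m_0^2}{m_\vp^2}\Big)\frac{m_\vp^5}{96\pi m_0^2}.
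\ee
The two problems estimated in \cite{Has} are thus the two ends of one inequality, which no choice of superpotential can evade. Note also that for $s=0$, (\ref{passage}) vanishes exactly on a solution that crosses the origin with $H=m_0$.

\subsection{Above the threshold}
\label{sec:above}

We now allow $\Gamma\geq0$ and choose $g$ as in (\ref{g}). This function increases with $|\vp|$ from $m_0$ to $M$, and
\be
\frac{g'}{g}=\frac{\ls\tanh\ls\vp}{1+\frac{m_0}{M-m_0}\cosh\ls\vp}.
\label{logder}
\ee
For every single-well potential and every $m_0>H_1$, the resulting model has the following properties.
\begin{enumerate}
\item The causality condition (\ref{causal}) holds at all field values, because $2g'^2\le3g^2\le f^2$.
\item There is no tree-level decay of the inflaton into two gravitinos, because $g'(0)=0$.
\item The sound speed never vanishes. For $t<t_1$ we have $\dot g\ne0$, so (\ref{cs}) is positive. For $t\ge t_1$ we have $p\le\rho=3H^2\le3H_1^2$ and $g\ge m_0$, so
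\be
c_s\ge\frac{g^2-H^2}{g^2+H^2}\ge\frac{m_0^2-H_1^2}{m_0^2+H_1^2}.
\label{csbound}
\ee
\end{enumerate}
By (\ref{passage}), no model with $s=0$ and $\rho_r=0$ improves on (\ref{csbound}) at $t_1$. Together with section \ref{sec:below}, this identifies $m_0=H_1$ as the threshold.

The exponent $\ls$ in (\ref{g}) is chosen for a specific reason. By (\ref{lip}), it is the fastest rate at which $H$ can fall with $\vp$. By the first property above, causality always allows $g$ to fall at this rate. The gravitino can therefore stay heavier than the Hubble scale along the whole trajectory.

To see this in the presence of radiation, note that (\ref{bg}) and (\ref{basic}) imply
\be
\frac{d}{dt}(\rho_r-6\Gamma H)=-4H\rho_r+4\Gamma(\dot\vp^2+\rho_r)\le-4H(\rho_r-6\Gamma H).
\ee
Hence $\rho_r\le6\Gamma H$ at all times. This holds if there is no radiation initially, or if inflation extends back to $a\to0$ with bounded $H$. Define $y$ by $3y^2=\frac12\dot\vp^2+V$. Then
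\be
y\le H\le y+2\Gamma,\qquad \Big|\frac{dy}{d\vp}\Big|=\frac{(3H+\Gamma)|\dot\vp|}{6y}\le\ls\Big(y+\frac73\Gamma\Big).
\label{y}
\ee
Integrating back from $t_1$, and using $H\le H_1$ at later times, we obtain
\be
H\le(H_1+3\Gamma)\,e^{\ls|\vp|}.
\ee
On the other hand, $1/g\le1/M+2e^{-\ls|\vp|}/m_0$. With $H_{\max}=\sup_tH$, it follows that for any mass scale $\nu$ and at all times,
\be
\frac{H+\nu}{g}\le\frac{H_{\max}}{M}+\frac{2H_1+6\Gamma+\nu}{m_0}.
\label{heavy}
\ee

\section{Gravitino production through reheating}
\label{sec:production}

\subsection{An exponential bound}

Consider a solution of (\ref{bg}) that is defined for all $t$. It begins in inflation, with $a\to0$ and $H$ bounded, and it ends with $H\to0$. The gravitino starts in the Bunch-Davies vacuum. We assume that there are positive constants $\delta$, $L$, $\nu$ and $Z$ with the following properties.
\begin{enumerate}
\item The potential is nonnegative on the real axis and holomorphic for $|{\rm Im}\,\vp|\le\delta$, and
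\be
|V(\vp+\zeta)|\le L\big(V(\vp)+\nu^2\big)\qquad\text{for real }\vp\text{ and complex }|\zeta|\le\delta.
\label{Vhyp}
\ee
\item The function $g$ is positive on the real axis. In the same strip it is holomorphic and nonzero, with $|g'/g|\le L$.
\item The decay rate obeys $\Gamma\le\nu$, and $g\ge Z(H+\nu)$ along the solution.
\end{enumerate}
The scale $\nu$ plays the role of the inflaton mass, since (\ref{Vhyp}) implies $m_\vp^2\le2L\nu^2/\delta^2$.

\emph{Under these assumptions there are positive constants $Z_0$, $q$ and $C$, depending only on $\delta$ and $L$, such that for $Z\ge Z_0$,}
\be
a^3n_{3/2}\le C\,e^{-qZ}\,\mathcal I^2,\qquad \mathcal I\equiv\int(aH)^{3/2}\,d\ln a.
\label{main}
\ee

The constants do not depend on the ratio $H_{\max}/m_0$ or on how long the oscillations last. The integral $\mathcal I$ converges in the past because $H$ is bounded. It converges in the future because $aH\propto a^{-1/2}$ during oscillations in a quadratic minimum \cite{Turner}, and $aH\propto a^{-1}$ in the radiation era. If $aH$ falls as a power on both sides of the end of inflation, then $\mathcal I^2\sim(a_eH_e)^3$.

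The function (\ref{g}) satisfies the second assumption whenever $\delta\le\pi/(4\ls)$ and $L\ge\ls$. Indeed, in that strip $|\tanh\ls\vp|\le1$ and ${\rm Re}\cosh\ls\vp>0$, so (\ref{logder}) gives $|g'/g|\le\ls$. By (\ref{heavy}), the third assumption holds for $\Gamma\le\nu$ with
\be
\frac1Z=\frac{H_{\max}}{M}+\frac{2H_1+6\Gamma+\nu}{m_0}.
\label{Z}
\ee
The inflationary scale constrains only $M$, and not the vacuum mass $m_0$. The first inequality in (\ref{csbound}) now applies at all times, so $c_s\ge(Z^2-1)/(Z^2+1)$.

\subsection{Derivation}

The difficulty is that the oscillations never stop, so an exponentially small error in each period need not have a finite sum. The way out is that the background is analytic in a region of complex time that widens as the amplitude decays. Define
\be
\Omega=H+\nu,\qquad \ell=1+\ln\frac{\Omega}{H},\qquad r=\frac{\epsilon\,\ell}{\Omega},\qquad E=\sqrt{P^2+Q^2}.
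\label{radius}
\ee
In appendix \ref{app:complex} we show that $\epsilon\le1/2$ and $Z_0$ can be chosen, in terms of $\delta$ and $L$ alone, so that the following holds for both helicities. For every real $t$, the coefficients $P$ and $Q$ in (\ref{twolevel}) extend holomorphically to the disc $|z-t|\le r(t)$, and
\be
\Big|\frac{P(z)}{P(t)}-1\Big|\le\frac1{10},\qquad \Big|\frac{Q(z)}{Q(t)}-1\Big|\le\frac1{10},\qquad E(t)\ge\frac12\Big(\frac ka+g\Big).
\label{disc}
\ee
In particular $rE\ge\epsilon Z\ell/2$, and we take $Z_0$ large enough that $rE\ge8$. Moreover $rE\to\infty$ at both ends, since $a\to0$ in the past and $\ell\to\infty$ in the future.

Now cover the time axis with points $t_{i+1}=t_i+r_i/2$, where the subscript $i$ denotes evaluation at $t_i$. In appendix \ref{app:twolevel} we show that (\ref{disc}) implies
\be
|\beta_k|\le\sum_i2^{-\lfloor r_iE_i/8\rfloor}\le2\sum_i\exp\Big[-q_0r_i\Big(\frac{k}{a_i}+g_i\Big)\Big],\qquad q_0=\frac{\ln2}{16}.
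\label{betabound}
\ee
The triangle inequality in $L^2(k^2dk)$ then gives
\be
\Big(\int_0^\infty dk\,k^2|\beta_k|^2\Big)^{1/2}\le q_0^{-3/2}\sum_i\Big(\frac{a_i}{r_i}\Big)^{3/2}e^{-q_0r_ig_i}.
\ee

From (\ref{radius}) we have $rg\ge\epsilon Z\ell$ and $Hr=\epsilon\ell e^{1-\ell}$, so that $\epsilon e^{1-\ell}\le Hr\le\epsilon$. We increase $Z_0$ if necessary so that $q_0\epsilon Z\ge5/2$. Since $\ell\ge1$, each term in the sum obeys
\begin{align}
\Big(\frac ar\Big)^{3/2}e^{-q_0rg}&\le(aH)^{3/2}Hr\;\epsilon^{-5/2}\,e^{\frac52(\ell-1)-q_0\epsilon Z\ell}\nonumber\\
&\le(aH)^{3/2}Hr\;\epsilon^{-5/2}\,e^{-q_0\epsilon Z}.
\end{align}
On the step from $t_i$ to $t_{i+1}$ the scale factor increases. Also, $-\dot H\le3H^2$ gives $H\ge H_i/(1+3\epsilon/2)\ge H_i/2$. Therefore
\be
(a_iH_i)^{3/2}H_ir_i\le2^{7/2}\int_{t_i}^{t_{i+1}}(aH)^{3/2}H\,dt.
\ee
Summing over $i$, squaring, and adding the two helicities yields (\ref{main}) with $q=2q_0\epsilon$.

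\section{$\alpha$-attractors with an arbitrarily light gravitino}
\label{sec:example}

\subsection{The potential}

It remains to find realistic potentials for which $H_1$ and $\nu$ are far below the inflationary scale. Consider
\be
V=V_0\,\frac{\sinh^2\lambda\vp}{\xi^2+\sinh^2\lambda\vp},\qquad \xi\ge1,\qquad \frac1{\sqrt2}<\lambda<\ls,\qquad \nu^2\equiv\frac{V_0}{\xi^2}.
\label{V}
\ee
For $\xi=1$ this is the T-model $V_0\tanh^2\lambda\vp$. For any $\xi$, the plateau has the form $V\simeq V_0(1-4\xi^2e^{-2\lambda|\vp|})$. The predictions at $N_e$ e-folds are therefore those of an $\alpha$-attractor with $\alpha=1/(6\lambda^2)$ \cite{KLR}: a spectral index $1-2/N_e$ and a tensor-to-scalar ratio $12\alpha/N_e^2$.

For $\xi\gg1$, the plateau is joined to the minimum by a long exponential slope, of the kind used in \cite{SW}. The attractor on this slope has $aH\propto a^{1-2\lambda^2}$ \cite{CLW}. Inflation thus ends at the edge of the plateau, which dominates $\mathcal I$. The choice $\lambda=1$ gives the same expansion law as radiation. In the vacuum, $m_\vp=\sqrt2\,\lambda\nu$.

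We first check (\ref{Vhyp}), uniformly in $\xi$. Write $\Sigma=\sinh^2\lambda\vp$ for real $\vp$. Using $|\Sigma'|\le2\lambda(\Sigma+1)$, we find
\be
|V'|\le2\lambda V_0\,\frac{\Sigma+1}{\xi^2+\Sigma}\le2\lambda(V+\nu^2).
\label{slope}
\ee
For real $\eta$ with $|\eta|\le\pi/6$, we have
\be
{\rm Re}\big[\xi^2+\sinh^2(\lambda\vp+i\eta)\big]\ge\tfrac12(\xi^2+\Sigma),\qquad |\sinh(\lambda\vp+i\eta)|^2\le\Sigma+1.
\ee
Hence $|V(\vp+i\eta/\lambda)|\le2(V(\vp)+\nu^2)$. By (\ref{slope}), a real shift by at most $\delta$ increases $V+\nu^2$ by at most $e^{2\lambda\delta}$. So (\ref{Vhyp}) holds with $\delta=0.4$ and $L=6$ for the entire family, and these values also work for $g$.

Next we bound $H_1$. Let $X=\frac12\dot\vp^2/(V+\nu^2)$. From (\ref{bg}), (\ref{basic}) and (\ref{slope}),
\be
\frac{d\ln X}{dt}=-2(3H+\Gamma)-\frac{V'\dot\vp}{V+\nu^2}\Big(1+\frac1X\Big)\le-4\ls H\Big[\ls-\lambda\Big(1+\frac1X\Big)\Big].
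\ee
The right-hand side is negative for $X>\lambda/(\ls-\lambda)$. A solution that starts in slow roll therefore never exceeds this value. Evaluating at $\vp=0$ and using (\ref{y}),
\be
H_1\le\nu\sqrt{\frac{\lambda}{3(\ls-\lambda)}}+2\Gamma.
\label{H1}
\ee
This argument used only (\ref{slope}), which is a mild condition during slow roll. Other inflationary potentials can be continued to a distant minimum in the same way.

For $\Gamma\le\nu$, equations (\ref{Z}) and (\ref{H1}) show that any prescribed $Z$ is reached with
\be
M\sim Z\sqrt{V_0},\qquad m_0\sim\frac{Z\sqrt{V_0}}{\xi},
\label{scales}
\ee
where the coefficients depend only on $\lambda$. Taking $\xi$ large makes the gravitino arbitrarily light. It changes neither the inflationary scale nor the constants in (\ref{main}).

\subsection{The field range}

Let $\vp_e$ be the field value at the end of inflation, and take $\Gamma=\rho_r=0$. Integrating (\ref{lip}) gives $H_1\ge H_ee^{-\ls|\vp_e|}$. For any potential, then,
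\be
m_0>H_1\qquad\Rightarrow\qquad|\vp_e|>\sqrt{\frac23}\,\ln\frac{H_e}{m_0}.
\label{range}
\ee
In the family (\ref{V}), $|\vp_e|=\lambda^{-1}\ln\xi+O(1)$. At fixed $Z$ and $\lambda$, (\ref{scales}) turns this into
\be
|\vp_e|=\frac1\lambda\ln\frac{H_e}{m_0}+O(1).
\ee
Since $\lambda$ can be taken arbitrarily close to $\ls$, the coefficient in (\ref{range}) is optimal.

This also explains the earlier negative results. In quadratic inflation, the Starobinsky model and the usual T-models, $|\vp_e|$ is of order one and $H_1$ is comparable to $H_e$. A light gravitino then falls under section \ref{sec:below}, whatever the superpotential.

\section{Discussion}
\label{sec:discussion}

We have shown that the minimal spectrum of \cite{FKT} is compatible with high-scale inflation and an arbitrarily light gravitino, without catastrophic production and without inflaton decay into gravitinos. No inflatino, extra scalar or higher-derivative operator is needed. The gravitino mass falls along with the Hubble rate, and it can always do so within the causality condition.

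The same hierarchy addresses the question about reheating raised in \cite{FKT}. The cutoff estimated there is $\Lambda^4\simeq H^2+m_{3/2}^2$. In our models $c_s$ is close to one, and the total energy density never exceeds $3\Lambda^4/Z^2$. For $M\ll1$, the rates $H$, $\nu$ and $\Gamma$ are also far below $\Lambda$. By this estimate, the constrained superfields describe the entire history.

The results have definite limits. The bound (\ref{main}) is parametric. We have not optimized its constants, the value of $Z_0$ from our estimates is large, and $M\ll1$ requires $Z\ll1/H_{\max}$. We therefore claim no numerical abundance for a particular model. For comparison, in de Sitter space with constant $g$ both helicities obey the Dirac equation, for which $|\beta_k|^2=1/(1+e^{2\pi g/H})$. This suggests that moderate values of $Z$ will suffice in practice. The bound counts only gravitinos created by the homogeneous background, so thermal production must be considered separately.

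Two regimes are only partly covered. If $H_1<m_0\ll m_\vp$, section \ref{sec:above} still removes both problems, but inflaton annihilation is open and gives production that is not exponentially small \cite{Has,KLMW}. If $m_\vp\lesssim m_0\le H_1$, the inequality (\ref{nogo}) holds but the decay in the vacuum can be kinematically closed. We have not excluded such models.

The main cost of our construction is a super-Planckian roll after inflation, which (\ref{range}) shows to be unavoidable above the threshold. It also relies on a cancellation between $f^2$ and $3g^2$ along the trajectory. It would be interesting to know whether a microscopic model can supply both features.

\appendix

\section{The background at complex times}
\label{app:complex}

Here we prove (\ref{disc}). Fix a real time $t$. Quantities with a subscript $t$, as well as $\Omega$, $\ell$ and $r$, are evaluated at that time. The letter $C$, and the constants implied by $O(\cdot)$, depend only on $\delta$ and $L$.

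Let $U=V_t+\nu^2$, so that $U\le3\Omega^2$. Cauchy's estimate applied to (\ref{Vhyp}) gives
\be
|V''(\vp_t+\zeta)|\le\frac{8LU}{\delta^2}\qquad\text{for }|\zeta|\le\frac\delta2.
\ee
Since $V\ge0$ on the real axis, Taylor's theorem gives $|V'_t|\le V_t/x+4LUx/\delta^2$ for $0<x\le\delta/2$. Choose $x=\frac\delta2\sqrt{V_t/U}$; if $V_t=0$, then $V_t'=0$ directly. We obtain $|V'_t|\le C\sqrt{V_tU}\le CH_t\Omega$, and so
\be
|V'(\vp_t+u)|\le C\Omega\big(H_t+\Omega|u|\big)\qquad\text{for }|u|\le\frac\delta2.
\ee

In the variables $u=\vp-\vp_t$, $v=\dot\vp$, $H$ and $w=\rho_r/\Omega$, the background equations are
\begin{align}
\dot u&=v,&\dot v&=-(3H+\Gamma)v-V'(\vp_t+u),\nonumber\\
\dot H&=-\tfrac12v^2-\tfrac23\Omega w,&\dot w&=-4Hw+\Gamma v^2/\Omega.
\label{system}
\end{align}
We continue the solution along a ray from $t$ in the complex plane, with arc length $\tau$. Set
\be
Y=H_t+\Omega|u|+|v|+|H|+|w|.
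\ee
Initially $Y\le(5+\sqrt6)H_t<8H_t$. As long as $|u|\le\delta/2$ and $Y\le20\Omega$, (\ref{system}) gives $dY/d\tau\le C_1\Omega Y$, with $C_1$ depending only on $\delta$ and $L$. Choose $\epsilon\le1/(2C_1)$. Then for $\tau\le r$,
\be
Y\le8H_te^{\ell/2}\le14\sqrt{H_t\Omega}\le14\,\Omega.
\ee
Integrating $v$ and $H$ along the ray,
\be
|u|,\ \Big|\ln\frac{a}{a_t}\Big|\le14\sqrt{H_t\Omega}\;r=14\,\epsilon\,\ell\,e^{(1-\ell)/2}\le17\epsilon.
\label{small}
\ee
If $17\epsilon<\delta/2$, neither of the two provisional bounds is ever reached. The solution is therefore holomorphic on the whole disc of radius $r$.

On this disc, (\ref{system}) gives
\be
H,\dot\vp=O(\Omega),\qquad \dot H,\ddot\vp=O(\Omega^2),\qquad \ddot H=O(\Omega^3).
\ee
From (\ref{small}) and $|g'/g|\le L$, we have $a=a_t(1+O(\epsilon))$ and $g=g_t(1+O(\epsilon))$. Cauchy's estimate also bounds $g''/g$, so $\dot g=O(g_t\Omega)$ and $\ddot g=O(g_t\Omega^2)$. Recall that $\Omega/g_t\le1/Z$.

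For helicity 1/2, the real functions $|\hat c|$ and $\arg\hat c$ are continued through the formulas
\be
|\hat c|=\frac{\sqrt{(g^2+H^2+\frac23\dot H)^2+\frac49\dot g^2}}{g^2+H^2},\qquad
\arg\hat c=\arctan\frac{\frac23\dot g}{g^2+H^2+\frac23\dot H}+2\arctan\frac Hg.
\ee
The first expression is $1+O(Z^{-2})$. The argument of each arctangent is $O(1/Z)$, and its time derivative is $O(\Omega^2/g_t)$. For large $Z$ both expressions are thus holomorphic on the disc, and
\be
P=\frac ka\big(1+O(Z^{-2})\big),\qquad Q=g\big(1+O(Z^{-2})\big).
\ee
For helicity 3/2 these relations hold with no corrections. Choosing $\epsilon$ small and then $Z_0$ large gives (\ref{disc}).

\section{Transitions in an analytic two-level system}
\label{app:twolevel}

Here we prove (\ref{betabound}). Substituting $\chi=e^{-i\theta\sigma_2/2}\chi'$ with $\theta=\arctan(P/Q)$ turns the Hamiltonian in (\ref{twolevel}) into $E\sigma_3-\frac12\dot\theta\,\sigma_2$. A constant diagonal rotation then replaces $-\sigma_2$ by $\sigma_1$. Repeating this step \cite{Berry} defines a sequence of frames, with $P_0=P$, $Q_0=Q$ and
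\be
\theta_j=\arctan\frac{P_j}{Q_j},\qquad Q_{j+1}=\sqrt{Q_j^2+P_j^2},\qquad P_{j+1}=\tfrac12\dot\theta_j.
\ee
Frame 1 is the instantaneous eigenbasis. Passing from frame $j$ to frame $j+1$ has an off-diagonal amplitude of at most $|\theta_j|/2$.

Consider one disc, with center $t_i$ and radius $r=r_i$. Let $E=E_i$ and $n=\lfloor rE/8\rfloor\ge1$. By (\ref{disc}), $Q\pm iP$ differ from their central values by at most $\sqrt2E/10$. Also, $P^2+Q^2$ differs from $E^2$ by at most $0.21E^2$. Using $e^{2i\theta_0}=(Q+iP)/(Q-iP)$, we find on the disc
\be
|\theta_0(z)-\theta_0(t_i)|\le\frac14,\qquad\Big|\frac{Q_1}{E}-1\Big|\le\frac18.
\label{start}
\ee

Let $D_j$ be the concentric disc of radius $r\,(1-\frac{j}{2n})$. Cauchy's estimate gives, for any constant $\theta_*$,
\be
\sup_{D_{j+1}}|P_{j+1}|\le\frac nr\sup_{D_j}|\theta_j-\theta_*|\le\frac E8\sup_{D_j}|\theta_j-\theta_*|.
\label{cauchy}
\ee
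We claim that on $D_j$, for $1\le j\le n$,
\be
|P_j|\le\frac{4^{-j}E}{8},\qquad\Big|\frac{Q_j}{E}-1\Big|\le\frac14,\qquad|\theta_j|\le4^{-j-1}.
\label{induction}
\ee
For $j=1$, the first two bounds follow from (\ref{start}) and (\ref{cauchy}). For any $j$, the first two bounds give $|P_j/Q_j|\le4^{-j}/6$, which implies the third. The third bound and (\ref{cauchy}) then give the first bound at $j+1$. Finally, $|Q_{j+1}-Q_j|\le|P_j|^2/|Q_j|\le16^{-j}E/48$. These increments sum to at most $E/720$, so by (\ref{start}) the second bound persists.

The step $[t_i,t_{i+1}]$ lies in $D_n$, and on it we evolve in frame $n=n_i$. Since $rE<8(n+1)$, the off-diagonal amplitude of this evolution is at most
\be
\int_{t_i}^{t_{i+1}}|P_n|\,dt\le\frac{rE}{16}\,4^{-n}\le\frac{n+1}{2}\,4^{-n}\le\frac{2^{-n}}{2}.
\ee
At each junction we change between frames $n$ and $n'\ge n$. Applying (\ref{induction}) on the disc that has the larger index, this costs at most $\frac12\sum_{j\ge n}4^{-j-1}=4^{-n}/6$.

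The modulus of the off-diagonal entry is subadditive under products of $2\times2$ unitary matrices. Each step has two ends, so the total amplitude is at most
\be
\sum_i\Big(\frac{2^{-n_i}}{2}+\frac{4^{-n_i}}{3}\Big)\le\sum_i2^{-n_i}.
\ee

It remains to check that frame $n_i$ approaches the instantaneous eigenbasis as $t\to\pm\infty$, where $rE\to\infty$. Fix $J$ and repeat the argument with only $J$ nested discs. The factor $n/r$ in (\ref{cauchy}) becomes $J/r$, so $\theta_1,\dots,\theta_J$ tend to zero. By (\ref{induction}), the remaining angles sum to less than $4^{-J}$. Since $J$ is arbitrary, the two frames agree in the limit, and (\ref{betabound}) follows.

\begin{thebibliography}{99}
\bibitem{KKLV} R.~Kallosh, L.~Kofman, A.~Linde and A.~Van Proeyen, ``Gravitino production after inflation,'' arXiv:hep-th/9907124.
\bibitem{GTR} G.~F.~Giudice, I.~Tkachev and A.~Riotto, ``Non-thermal production of dangerous relics in the early universe,'' arXiv:hep-ph/9907510.
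\bibitem{KS} Z.~Komargodski and N.~Seiberg, ``From linear SUSY to constrained superfields,'' arXiv:0907.2441.
\bibitem{KRT} Y.~Kahn, D.~A.~Roberts and J.~Thaler, ``The goldstone and goldstino of supersymmetric inflation,'' arXiv:1504.05958.
\bibitem{FKT} S.~Ferrara, R.~Kallosh and J.~Thaler, ``Cosmology with orthogonal nilpotent superfields,'' arXiv:1512.00545.
\bibitem{CKL} J.~J.~M.~Carrasco, R.~Kallosh and A.~Linde, ``Minimal supergravity inflation,'' arXiv:1512.00546.
\bibitem{DF} G.~Dall'Agata and F.~Farakos, ``Constrained superfields in supergravity,'' arXiv:1512.02158.
\bibitem{Has} F.~Hasegawa, K.~Mukaida, K.~Nakayama, T.~Terada and Y.~Yamada, ``Gravitino problem in minimal supergravity inflation,'' arXiv:1701.03106.
\bibitem{KLM} E.~W.~Kolb, A.~J.~Long and E.~McDonough, ``Catastrophic production of slow gravitinos,'' arXiv:2102.10113.
\bibitem{Dudas} E.~Dudas, M.~A.~G.~Garcia, Y.~Mambrini, K.~A.~Olive, M.~Peloso and S.~Verner, ``Slow and safe gravitinos,'' arXiv:2104.03749.
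\bibitem{Terada} T.~Terada, ``Minimal supergravity inflation without slow gravitino,'' arXiv:2104.05731.
\bibitem{BCD} Q.~Bonnefoy, G.~Casagrande and E.~Dudas, ``Causality constraints on nonlinear supersymmetry,'' arXiv:2206.13451.
\bibitem{KLMW} E.~W.~Kolb, A.~J.~Long, E.~McDonough and J.~Wang, ``Creation of spin-3/2 dark matter via cosmological gravitational particle production,'' arXiv:2512.16976.
\bibitem{KLMVW} E.~W.~Kolb, A.~J.~Long, E.~McDonough, S.~Verner and J.~Wang, ``Cosmological gravitational particle production in supergravity,'' arXiv:2612.17657.
\bibitem{CKLQ} J.~P.~Conlon, R.~Kallosh, A.~Linde and F.~Quevedo, ``Volume modulus inflation and the gravitino mass problem,'' arXiv:0806.0809.
\bibitem{Tung} R.-S.~Tung, ``Dark matter from the quadratic spinor Lagrangian I,'' arXiv:2606.23447.
\bibitem{RS} D.~Roest and M.~Scalisi, ``Cosmological attractors from $\alpha$-scale supergravity,'' arXiv:1503.07909.
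\bibitem{NT} K.~Nakayama and F.~Takahashi, ``Running kinetic inflation,'' arXiv:1008.2956.
\bibitem{CEYZ} D.~J.~H.~Chung, L.~L.~Everett, H.~Yoo and P.~Zhou, ``Gravitational fermion production in inflationary cosmology,'' arXiv:1109.2524.
\bibitem{Berry} M.~V.~Berry, ``Quantum phase corrections from adiabatic iteration,'' Proc.\ R.\ Soc.\ Lond.\ A {\bf 414} (1987) 31.
\bibitem{JP} A.~Joye and C.-E.~Pfister, ``Exponentially small adiabatic invariant for the Schr\"odinger equation,'' Commun.\ Math.\ Phys.\ {\bf 140} (1991) 15.
\bibitem{Nenciu} G.~Nenciu, ``Linear adiabatic theory. Exponential estimates,'' Commun.\ Math.\ Phys.\ {\bf 152} (1993) 479.
\bibitem{Turner} M.~S.~Turner, ``Coherent scalar-field oscillations in an expanding universe,'' Phys.\ Rev.\ D {\bf 28} (1983) 1243.
\bibitem{KLR} R.~Kallosh, A.~Linde and D.~Roest, ``Superconformal inflationary $\alpha$-attractors,'' arXiv:1311.0472.
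\bibitem{SW} V.~Sahni and L.~Wang, ``A new cosmological model of quintessence and dark matter,'' arXiv:astro-ph/9910097.
\bibitem{CLW} E.~J.~Copeland, A.~R.~Liddle and D.~Wands, ``Exponential potentials and cosmological scaling solutions,'' arXiv:gr-qc/9711068.
\end{thebibliography}

\end{document}
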